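\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{corB}{Corollary~B}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
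\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Finite groups with three real class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-solvable finite groups whose real conjugacy classes have at most three different sizes. Up to a direct factor of odd order, they are the central products of $\SL_2(q)$, where $q\equiv 3\pmod 4$ and $q\ge7$, with a $2$-group satisfying an explicit condition. This gives the analogue for real classes of It\^o's theorem that groups with three class sizes are solvable.
\end{abstract}

\maketitle

\section{Introduction}

An element of a finite group $G$ is \emph{real} if it is conjugate to its inverse. We write $\Real(G)$ for the set of these elements, and we call the numbers $|x^G|$ with $x\in\Real(G)$ the \emph{real class sizes} of $G$. The number $1$ is always among them. Arithmetic conditions on the real class sizes are known to have strong structural consequences; see for instance \cite{Bonazzi,DNT,GNT,TV1}.

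It\^o proved that a finite group with two class sizes is nilpotent \cite{Ito1}, and that one with three class sizes is solvable \cite{Ito2}. It is a basic question how much of this survives when only the real classes are counted. Chillag and Mann \cite{CM} showed that a group with one real class size is the direct product of a $2$-group and a group of odd order. Navarro, Sanus and Tiep conjectured that a group with two real class sizes is solvable. Tong-Viet proved this in \cite{TV1} under an extra hypothesis on the Sylow $2$-subgroups, and then in general in \cite{TV2}. For characters, three degrees of real-valued irreducible characters still force solvability \cite{NST}. For classes this is false: as observed in \cite{TV2}, if $q\equiv3\pmod4$ and $q\ge7$, then the real class sizes of $\SL_2(q)$ are $1$, $q(q-1)$ and $q(q+1)$.

We prove that these groups are the only obstruction to a real version of It\^o's theorem.

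\begin{thmA}
A non-solvable finite group $G$ has at most three real class sizes if and only if $G=LP\times O$, where
\begin{enumerate}
\item[$(1)$] $L\cong\SL_2(q)$ for a prime power $q\ge7$ with $q\equiv3\pmod 4$;
\item[$(2)$] $O$ has odd order, and $P$ is a $2$-group with $[L,P]=1$ and $L\cap P=\ZZ(L)$;
\item[$(3)$] in each of the groups $P$ and $P/\ZZ(L)$, every real element is central.
\end{enumerate}
In this case the real class sizes of $G$ are $1$, $q(q-1)$ and $q(q+1)$.
\end{thmA}

The following is an immediate consequence.

\begin{corB}
Let $G\neq 1$ be a finite group with at most three real class sizes. If $|\ZZ(G)|$ is odd, or if some non-central real class has odd size, then $G$ is solvable. If $G$ is perfect, then $G\cong\SL_2(q)$ with $q\equiv3\pmod4$.
\end{corB}

\begin{ex}
Condition (3) holds whenever $P$ is abelian, so the central product of $\SL_2(7)$ with a cyclic group of order $4$ has real class sizes $1,42,56$. The group $P$ need not be abelian: one may take $P=\ZZ(L)\times\langle a,b\mid a^8=b^4=1,\ a^b=a^5\rangle$. Simple groups appear as soon as a fourth size is allowed, as $\Alt_5$ and $\SL_3(2)$ show.
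\end{ex}

Theorem A contains the conjecture of Navarro, Sanus and Tiep, and its proof does not use the theorems of \cite{TV2}. That paper shows that $G$ is solvable if its non-central real class sizes have a single $2$-part. With two $2$-parts there are other non-solvable examples, such as $\SL_2(2^f)$, so we have to work with the class sizes themselves. The difficulty is that their number is not controlled in subgroups or quotients, and that real $2$-elements need not lift modulo normal $2$-subgroups.

Our approach is to take a minimal non-solvable normal subgroup $L$, and to compare a real element of odd order at the top of $L$ with real elements near the bottom. Section \ref{sec:real} provides the tools for this, and Section \ref{sec:quasi} contains what we need from the classification of finite simple groups. In Section \ref{sec:two}, the main part of the proof, we show that $L$ centralizes $\OO_2(L)$. Theorem A is proved in Section \ref{sec:A}.

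Three ideas come from earlier work. Isaacs and Navarro \cite{IN} showed that real elements detect coprime action on a $2$-group, and Lemma \ref{lem:minimal} is a form of their result. The use of the centralizer of a Sylow $2$-subgroup of $\CC_G(x)$, which underlies the case $\ell=2$ of Lemma \ref{lem:coprime}, is from \cite[Section 3]{TV2}. Comparing class sizes inside $\CC_G(x)W$, for a normal subgroup $W$, follows Isaacs \cite{Isaacs-small}, who treats abelian $W$.

\section{Real elements in normal subgroups}\label{sec:real}

All groups are finite unless they are matrix groups over an algebraically closed field. We write $n_\ell$ for the $\ell$-part of an integer $n$, and $\CC_G^*(x)$ for the group of all $g\in G$ with $x^g\in\{x,x^{-1}\}$. Standard facts on coprime action and on the generalized Fitting subgroup are used without comment. So is the fact that class sizes in normal subgroups and quotients divide the corresponding class sizes in $G$. We often use Thompson's $A\times B$ lemma \cite[Theorem 5.3.4]{Gorenstein}: if $P\times\langle x\rangle$ acts on an $\ell$-group $F$, where $P$ is an $\ell$-group and $x$ is an $\ell'$-element acting nontrivially, then $x$ acts nontrivially on $\CC_F(P)$.

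\begin{lem}\label{lem:basic}
Let $G$ be a group and let $N\unlhd G$.
\begin{enumerate}
\item[$(1)$] Powers of real elements are real. A real element $x$ is inverted by a $2$-element, which can be chosen to normalize any given Sylow subgroup of $\CC_G(x)$. If $x^2\ne1$, then $|x^G|$ is even.
\item[$(2)$] If $b$ centralizes $a^2$, then $a$ inverts $[a,b]$.
\item[$(3)$] Let $Nx$ be real in $G/N$, and suppose that $|N|$ or $o(Nx)$ is odd. Then $Nx$ contains a real element whose order has the same prime divisors as $o(Nx)$.
\item[$(4)$] Let a $2$-group $E$ act on a group $F$ of odd order, and let $a\in F\setminus\CC_F(E)$. Then some $1\ne w\in F$ is centralized by $\CC_E(a)$ and inverted by an element of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the Frattini argument in $\CC^*_G(x)$, and note that the $2$-part of an element inverting $x$ also inverts $x$. If $x^2\neq1$, then $|\CC_G^*(x):\CC_G(x)|=2$. For (2), we have $(a^{-1}a^b)^a=a^{-2}a^ba=(a^b)^{-1}a$. Part (3) follows from \cite[Lemma 2.2]{GNT} by taking a power of a real lift. For (4), choose $h\in E\setminus\CC_E(a)$ normalizing $\CC_E(a)$ with $h^2\in\CC_E(a)$, and take $w=a^{-1}a^h$.
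\end{proof}

We usually combine (4) with the following remark. If $t$ inverts an element $x$ of odd order and $\langle x,t\rangle$ acts on a set, then $t$ acts nontrivially whenever $x$ does.

\begin{lem}\label{lem:minimal}
Let $g$ have odd order, and let $B$ be minimal among the $2$-subgroups normalized but not centralized by $g$. Then $B$ is special or elementary abelian, and its proper $g$-invariant subgroups lie in $\Phi(B)=\CC_B(g)$. For $b\in B\setminus\Phi(B)$, the element $[b,g]$ lies outside $\Phi(B)$ and is inverted by $b$. These elements meet every nontrivial coset of $\Phi(B)$.
\end{lem}

\begin{proof}
By \cite[Theorem 5.3.7]{Gorenstein}, $B$ is special or elementary abelian, $g$ centralizes $\Phi(B)$, and $g$ acts irreducibly and nontrivially on $B/\Phi(B)$. Now apply Lemma \ref{lem:basic}(2).
\end{proof}

Let $L\unlhd G$ be perfect, and let $F\le L$ be a normal $\ell$-subgroup of $G$ with $[F,L]\neq1$. By a \emph{bottom layer} of $F$ we mean a subgroup $W\le F$ that is minimal subject to $W\unlhd G$ and $[W,L]\ne1$.

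\begin{lem}\label{lem:layer}
Let $W$ be a bottom layer, and put $Z=\CC_W(L)$ and $V=W/Z$. Then $W=[W,L]$ and $W'\le Z\le\ZZ(W)$, and both $W'$ and $W/W'$ are elementary abelian. The $G$-module $V$ is irreducible, and it is a direct sum of nontrivial irreducible $L$-modules. If $\ell$ is odd, then $W$ has exponent $\ell$.
\end{lem}

\begin{proof}
Since $L$ is perfect, the three subgroups lemma gives $[W,L,L]\ne1$, so $W=[W,L]$. Every normal subgroup of $G$ properly contained in $W$ lies in $Z$, so $V$ is a chief factor, and Clifford's theorem applies to it. As $W\le L$, we have $Z\le\ZZ(W)$, and hence $W'$ is elementary abelian. The $\ell$th power map on $W/W'$ is an $L$-equivariant homomorphism into $Z/W'$, so it is trivial because $W=[W,L]$. For odd $\ell$, the same argument applies to $W$ itself.
\end{proof}

When $\ell$ is odd, Baer's addition $a+b=ab[b,a]^{1/2}$ makes $W$ into an $\FF_\ell G$-module (see \cite[Lemma 4.37]{Isaacs}). Subgroups are subspaces, $-a=a^{-1}$, the commutator is bilinear, and $a^b=a+[a,b]$. For $x\in L$ of odd order, consider the endomorphism $\xi=x-x^{-1}$ of $W$. Its kernel is $\CC_W(x)$, so $|W:\CC_W(x)|=|W\xi|$. Since $x$ centralizes $W'$, we have
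\begin{equation}\label{eq:skew}
[a\xi,b]=-[a,b\xi],\qquad\text{and hence}\qquad [a,b\xi]=[b,a\xi],\qquad [a,a\xi^2]=0 .
\end{equation}

The next two lemmas produce real elements with small class sizes.

\begin{lem}\label{lem:coprime}
Let $\ell$ be a prime, and let $N\le F$ be normal subgroups of $G$ such that $N$ is an $\ell'$-group and $F/N$ is an $\ell$-group. Let $x$ be a real $\ell'$-element that does not centralize $F/N$. Then $F$ contains an $\ell$-element $w\in\Real(G)$ with $[w,x]\notin N$ and $|w^G|_\ell<|x^G|_\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(3), a real $\ell$-element of $G/N$ lifts to a real $\ell$-element $w$ of $G$. We have $|w^G|_\ell=|(Nw)^{G/N}|_\ell$ by coprimality, while $|(Nx)^{G/N}|$ divides $|x^G|$. So we may assume that $N=1$.

Let $P\in\Syl_\ell(\CC_G(x))$. By the $A\times B$ lemma, $F_1=[\CC_F(P),x]\ne1$. It suffices to find a real element $w\in F_1\setminus\CC_G(x)$, for then $P\langle w\rangle$ is an $\ell$-subgroup of $\CC_G(w)$ larger than $P$. For $\ell=2$ this is Lemma \ref{lem:minimal}.

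Let $\ell$ be odd, and let $t$ be a $2$-element inverting $x$ and normalizing $P$. The element $tx$ has the same properties, and $x$ has no nontrivial fixed point on $F_1/\Phi(F_1)$. So we may assume that $t$ acts nontrivially on $F_1/\Phi(F_1)$. By Lemma \ref{lem:basic}(4) and (3), some $w\in F_1\setminus\Phi(F_1)$ is real in $F_1\langle t\rangle$.
\end{proof}

Let $L$ be perfect and let $\ell$ be odd. We call an $\ell$-element $x\in L$ \emph{non-quadratic} if $(x-1)^2$ is nonzero on every nontrivial irreducible $\FF_\ell L$-module.

\begin{lem}\label{lem:nonquad}
Let $\ell$ be an odd prime, and let $N\le F\le L$ be normal subgroups of $G$. Suppose that $L$ is perfect, $N$ is an $\ell'$-group, and $F/N$ is an $\ell$-group not centralized by $L$. Let $x\in\Real(L)$ be a non-quadratic $\ell$-element. Then $F$ contains an $\ell$-element $w\in\Real(G)$ with $[w,L]\not\le N$ and $|w^G|_\ell<|x^G|_\ell$.
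\end{lem}

\begin{proof}
As before, we may assume that $N=1$. Let $P\in\Syl_\ell(\CC_G(x))$. We need a real element $w\in F\setminus\ZZ(L)$ with $|\CC_G(w)|_\ell>|P|$, so we may assume that $G=LP$. Let $W$ be a bottom layer of $F$, with $V$ and $\xi$ as above.

We claim that $|W'|<|W\xi^2|$. As $G/L$ is an $\ell$-group, Green's theorem \cite[Theorem 8.11]{Navarro} shows that $V$ is a direct sum of pairwise non-isomorphic irreducible $L$-modules. Since $\xi^2$ is nonzero on each of them, there is $a\in W$ such that $a\xi^2$ generates $V$ as an $L$-module. If $\lambda$ is a nonzero linear functional on $W'$, then $\lambda([\ ,\ ])$ is a nonzero $L$-invariant form on $V$, so $a\xi^2$ is not in its radical. Hence $W'=[a\xi^2,W]=[a,W\xi^2]$. The map $c\mapsto[a,c]$ from $W\xi^2$ onto $W'$ kills $a\xi^2\ne0$ by \eqref{eq:skew}, and the claim follows.

Let $t\in L$ be a $2$-element inverting $x$ and normalizing $P$, and put
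\[
Y=\{b\in W\xi : b\xi\in\CC_W(P)\}.
\]
This subspace is invariant under $x$ and $t$, and $Y\xi=\CC_{W\xi^2}(P)\ne0$. Thus $x$, and hence $t$, acts nontrivially on $Y$. So a power of $t$ inverts some $0\ne w\in Y$. For $g\in P$ we have $w^g-w\in W\xi\cap\ker\xi$, a space of order $|W\xi|/|W\xi^2|$. Therefore
\[
|w^{PW}|\le \frac{|W\xi|}{|W\xi^2|}\,|W'|<|W\xi|=|PW:P|,
\]
and so $|\CC_{PW}(w)|>|P|$.
\end{proof}

\section{Quasisimple groups}\label{sec:quasi}

We first show that the element $x$ needed in Lemma \ref{lem:coprime} or Lemma \ref{lem:nonquad} always exists.

\begin{lem}\label{lem:twoprimes}
A non-abelian simple group $T$ other than $\SL_3(2)$, $\SL_3(3)$ and $\SU_3(3)$ has real elements of two different odd prime orders.
\end{lem}

\begin{proof}
First let $T=\PSL_2(s)$ with $s\ge4$ and $s\neq7$. Its semisimple elements are real, and so are its unipotent elements if $s\equiv1\pmod4$. This gives the result unless $s$ is a Mersenne prime. In that case $(s-1)/2=(2^h-1)(2^h+1)$ with $h\ge2$, which has two different prime divisors.

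By Lemma \ref{lem:basic}(3), the lemma holds for every group with such a section $\PSL_2(s)$. This covers the alternating and sporadic groups, the Tits group, $G_2(3)$ and ${}^3D_4(q)$. In the Suzuki groups all elements of odd order are real. Any other group of Lie type over $\FF_q$ has a section $\PSL_2(q)$, so we may assume that $q\in\{2,3,7\}$. Apart from the three exceptions, the only remaining groups without a section $\PSL_2(q^2)$ are $\PSL_3(7)$, $\PSU_3(7)$ and $G_2(7)$. These have real elements of orders $3$ and $7$.
\end{proof}

\begin{lem}\label{lem:choice}
Let $L$ be a perfect group with solvable radical $R$, and suppose that $L/R=T_1\times\dots\times T_k$, where the $T_i$ are copies of a non-abelian simple group $T$. Let $\ell$ be an odd prime. Then there is $x\in\Real(L)\setminus R$ of odd order which is either an $\ell'$-element or a non-quadratic $\ell$-element.
\end{lem}

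\begin{proof}
Each exception in Lemma \ref{lem:twoprimes} contains a Frobenius group $K$ of order $3r$, with $r\in\{7,13\}$, whose elements of order $3$ are real in $T$ (see \cite{Atlas}). By Lemma \ref{lem:basic}(3), we may therefore assume that $T$ is one of these groups and that $\ell=3$. Choose a $3$-element $x\in\Real(L)$ whose projection to each $T_i$ is an element of order $3$ in $K$.

Let $V$ be a nontrivial irreducible $\FF_3L$-module, and suppose that $(x-1)^2=0$ on $V$. As $L$ is perfect, $\CC_L(V)R\ne L$, so $\CC_L(V)$ projects trivially to some $T_i$. Hence $x$ has a conjugate $x'$ such that the image $H$ of $\langle x,x'\rangle$ in $\GL(V)$ maps onto $K$.

Put $\alpha=x-1$ and $\beta=x'-1$, and consider a composition factor of $V\otimes\overline{\FF}_3$ under $H$. In it, $\beta\alpha$ has an eigenvector $v\in\ker\alpha$, and the span of $v$ and $v\beta$ is $H$-invariant. So the factor has dimension at most $2$. Thus $H/\OO_3(H)$ embeds in a direct power of $\SL_2(\overline\FF_3)$. In such a group, a $3$-element normalizing a finite $r$-subgroup centralizes it. But the normalizer of a Sylow $r$-subgroup of $H/\OO_3(H)$ maps onto $K$, a contradiction.
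\end{proof}

We will use the following result of Guralnick, Navarro and Tiep.

\begin{lem}\label{lem:GNT}\emph{(\cite[Theorem 4.1]{GNT}).}
Let $p$ be an odd prime dividing the order of a non-abelian simple group $T$. Suppose that $(T,p)\ne(\mathrm{M}_{23},5)$ and that $T$ is not $\PSL_2(q)$ with $q$ a Mersenne prime. Then $T$ has a real element of odd order whose class size is divisible by $p$.
\end{lem}

\begin{prop}\label{prop:quasi}
Let $X$ be quasisimple, $T=X/\ZZ(X)$, and $\Inn(X)\le A\le\Aut(X)$. Put $\mathcal R=\Real(X)\setminus\ZZ(X)$.
\begin{enumerate}
\item[$(a)$] If $|x^A|$ has the same odd part for all $x\in\mathcal R$ of odd order, then $T\cong\PSL_2(q)$ with $q$ a Mersenne prime.
\item[$(b)$] There are $x,y\in\mathcal R$ such that $y$ is a $2$-element and $|y^A|_2<|x^A|_2$.
\item[$(c)$] If $|x^A|$ takes at most two values on $\mathcal R$, then $X\cong\SL_2(q)$ with $q\equiv3\pmod4$.
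\end{enumerate}
\end{prop}

\begin{proof}
We use the same letter for a real element of odd order in $T$ and for a lift given by Lemma \ref{lem:basic}(3). Call $x_1\in\Real(T)$ \emph{suitable} if its order is an odd prime $p$ dividing neither $|\ZZ(X)|$ nor $|x_1^A|$. A real element of odd prime order $p$ is suitable if the Sylow $p$-subgroups of $T$ are cyclic.

Suppose that a suitable $x_1$ exists and that $T$ is not $\PSL_2(q)$ with $q$ a Mersenne prime; for $\mathrm M_{23}$ we will take $p=3$. Lemma \ref{lem:GNT} gives $x_2\in\mathcal R$ of odd order with $p\mid |x_2^A|$, which proves (a). If moreover $|\ZZ(X)|$ is odd, then $X$ has an involution $y$ with $|y^A|$ odd, whereas $|x_1^A|$ and $|x_2^A|$ are even. So (b) and (c) hold too. We now go through the simple groups, treating each in the first case in which it occurs.

\smallskip
(1) Let $T=\PSL_2(q)$ with $q\equiv\eta\pmod4$, $\eta=\pm1$. An element $x_1$ of prime order $p\mid(q+\eta)/2$ is suitable, and $|x_1^T|=q(q-\eta)$ is divisible by $4$. If $|\ZZ(X)|$ is odd, only the Mersenne case remains. There $X=T$ has real elements of orders $2$, $4$ and $p$, with $A$-class sizes $q(q-1)/2$, $q(q-1)$ and $q(q+1)$.

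Let $|\ZZ(X)|$ be even. The elements of order $4$ in $X$ form one class, of size $q(q+\eta)\equiv2\pmod4$, and this proves (b). If $\eta=-1$, then $X\cong\SL_2(q)$. If $\eta=1$, then a nontrivial unipotent element is real and its class size is divisible by $4p$, which gives a third value.

\smallskip
(2) Let $T=\Alt_n$ with $n\ge7$. The elements of cycle types $3$, $5$ and $3^2$ are real, and their class sizes are in the ratio
\[
1\ :\ 3(n-3)(n-4)/5\ :\ (n-3)(n-4)(n-5)/6.
\]
They are distinct, and the first two have different odd parts. The lifts have the same $A$-class sizes unless $n=7$ and $3\mid|\ZZ(X)|$. In that case the sizes are $70i$, $504$ and $280j$ with $i,j\le3$. This proves (a) and (c). For (b), Lemma \ref{lem:basic}(2) gives a real $2$-element $y$ lifting $(1\,2)(3\,4)$, and $|y^A|_2\le2\,(n!/(8(n-4)!))_2\le(n!)_2/8$. A cycle $x$ of odd length $n-2$ or $n-3$ is real, and $|x^T|_2=(n!)_2/2$.

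\smallskip
(3) Let $T$ be one of the following groups, and take $x_1,x_2$ in the given classes.
\[
\begin{array}{l|l}
T&x_1,\ x_2\\ \hline
\mathrm M_{12},\ \mathrm M_{22},\ \PSL_3(4),\ \PSU_4(3)&5A,\ 3A\\
\mathrm J_2,\ \mathrm{HS}&7A,\ 5C\\
\PSU_6(2),\ \Sp_6(2),\ \Omega_8^+(2)&7A,\ 5A\\
\mathrm{Suz},\ \mathrm{Ru},\ \mathrm{Fi}_{22},\ \mathrm{Co}_1,\ \Omega_7(3),\ G_2(4),\ {}^2B_2(8)&13A,\ 7A\\
\mathrm B,\ F_4(2),\ {}^2E_6(2)&17A,\ 13A
\end{array}
\]
Let $\mu$ be the $2$-part of the order of the Schur multiplier of $T$, multiplied by $|\Out(T)|_2$ if $T$ has more than one class of involutions. The tables of the simple groups in \cite{Atlas} show the following. Both $x_i$ are real; the prime $p=o(x_1)$ divides $|T|$ exactly once and divides $|x_2^T|$; and $\mu\,|\CC_T(x_i)|_2<|\CC_T(s)|_2$ for $i=1,2$ and every involution $s\in T$.

By the $Z^*$-theorem \cite{Glauberman}, $T$ contains two distinct commuting conjugate involutions. By Lemma \ref{lem:basic}(2), their product $s$ lifts to a real $2$-element $y\in X$. Then $|y^A|_2\le\mu\,|s^T|_2<|x_i^A|_2$ for $i=1,2$. As $p$ divides $|x_2^A|$ but not $|x_1^A|$, all three assertions follow.

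\smallskip
(4) The other sporadic groups have multipliers of odd order. By \cite{Atlas}, each has a real element of prime order $p$ whose class size is prime to $p$, with $p=3$ for $\mathrm M_{23}$ and $p\ge5$ otherwise. This element is suitable.

\smallskip
(5) Let $T$ be of Lie type over $\FF_q$ in odd characteristic $r$. If $T$ is $G_2(3)$ or ${}^2G_2(q)$, then $|\ZZ(X)|$ is odd and an element of order $7$ in a subgroup $\PSL_2(8)$ is suitable. Otherwise $X$ is a quotient of the simply connected group.

If $T=\PSp_{2n}(q)$, let $p$ be a primitive prime divisor of $q^{2n}-1$. An element $x_1$ of order $p$ is suitable, since it lies in a subgroup $\PSL_2(q^n)$ and its centralizer in $\Sp_{2n}(q)$ is cyclic of order $q^n+1$. In the remaining types, long root elements are real, because they lie in a central quotient of $\SL_3(q)$ or $\SU_3(q)$. A Sylow $r$-subgroup of $A$ normalizes a long root subgroup, so some long root element $x_1$ is suitable, with $p=r$.

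Suppose that $|\ZZ(X)|$ is even. Let $x$ have order $4$ in a long root subgroup $\SL_2(q)$ of $X$, and put $y=x^2$. Since $T$ is not of type $A_1$, the involution $y$ acts nontrivially on some root subgroup, so $x,y\in\mathcal R$. Now $|x^A|$ is an even multiple of $|y^A|$, which proves (b). Also $y$ centralizes no Sylow $p$-subgroup of $X$. In the symplectic case this holds because the only involution in $\CC_X(x_1)$ is central; in the other cases, because a Sylow $r$-subgroup of $T$ contains its centralizer. So $x_1$, $y$ and $x$ give three different values.

\smallskip
(6) The remaining groups are of Lie type over $\FF_q$ with $q$ even, and their multipliers have odd order. It suffices to find an odd prime $p$ for which $T$ has cyclic Sylow $p$-subgroups and a real element of order $p$.

A classical group contains $\SL_2(q^j)$, all of whose elements are real, where $j=\lfloor n/2\rfloor$ for $\PSL_n(q)$ and $\PSU_n(q)$, $j=n$ for $\Sp_{2n}(q)$, and $j=n-1$ for $\Omega^\pm_{2n}(q)$. Take a primitive prime divisor of $q^{2j}-1$, or of $q^j-1$ in the unitary case with $j$ odd. By Zsigmondy's theorem, this is possible except for $\SL_6(2)$ and $\SL_7(2)$, where we take $p=5$, and $\Omega_8^-(2)$, where we take $p=7$.

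For an exceptional group take a primitive prime divisor of $q^e-1$, where $e=4,6,18,30$ for the types ${}^2B_2$, $G_2$, $E_7$, $E_8$ respectively, and $e=12$ otherwise. Semisimple elements are real in all exceptional types other than $E_6$ and ${}^2E_6$ by \cite[Proposition 3.1]{TZ}. In these two types we use the subgroup $F_4(q)$, and in the Tits group the subgroup $\PSL_2(25)$.
\end{proof}

\section{Normal $2$-subgroups}\label{sec:two}

In this section and the next, $L$ is minimal among the non-solvable normal subgroups of $G$, and $R$ is its solvable radical. Then $L$ is perfect, every normal subgroup of $G$ properly contained in $L$ lies in $R$, and $L/R$ is a direct product of $k$ copies of a non-abelian simple group $T$. Each element of $L\setminus R$ has normal closure $L$ in $G$. It therefore acts nontrivially on every normal section of $G$ that $L$ does not centralize.

\begin{theorem}\label{th:two}
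If $G$ has at most three real class sizes, then $L$ centralizes $\OO_2(L)$.
\end{theorem}

\begin{proof}
Put $Q=\OO_2(L)$ and suppose that $[Q,L]\ne1$. There are real elements of odd order in $L\setminus R$. So by Lemma \ref{lem:coprime} with $\ell=2$, the real class sizes of $G$ are $1$, $m$ and $n$, where $m>1$ and $m_2<n_2$, and
\begin{equation}\label{eq:large}
|x^G|=n\quad\text{for every $x\in\Real(G)$ of odd order with $[Q,x]\ne1$.}
\end{equation}
Notice that $n\nmid m$. Let $M$ be a bottom layer of $Q$, and put $Z=\CC_M(L)$ and $V=M/Z$. Then $Q$ acts trivially on $V$.

\medskip
(1) \emph{There is $x\in\Real(L)\setminus R$ of odd order such that one of the following holds.}
\begin{enumerate}
\item[(I)] \emph{For some odd prime $\ell$ we have $[\OO_\ell(L),L]\ne1$, and $x$ is an $\ell'$-element or a non-quadratic $\ell$-element.}
\item[(II)] \emph{$L/Q\cong\SL_3(2)$, $o(x)=3$ and $G=L\CC_G(x)$.}
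\end{enumerate}
\emph{In both cases $\Omega_1(Z)\le\ZZ(G)$.}

Suppose that $L$ does not centralize $F/Q=\OO_\ell(L/Q)$ for some odd prime $\ell$, and choose $x$ by Lemma \ref{lem:choice}. Lemma \ref{lem:coprime} or \ref{lem:nonquad} gives a real $\ell$-element $w\in F\setminus\ZZ(L)$ with $|w^G|\ne n$. By \eqref{eq:large}, $w$ lies in the nilpotent normal subgroup $\CC_F(Q)$. Hence $w\in\OO_\ell(L)$, and (I) holds.

Otherwise the Fitting subgroup of $L/Q$ is central. By the minimality of $L$, the group $L/Q$ is then the product of $k$ conjugate components $X_1,\dots,X_k$, with centers of odd order. Let $A$ be the group of automorphisms of $X_1$ induced by its normalizer in $G/Q$. If $x\in\Real(L)$ has odd order and maps to $1\neq\bar x\in X_1$, then $n=|Q:\CC_Q(x)|\cdot k\cdot|\bar x^A|$. By Lemma \ref{lem:basic}(3) and Proposition \ref{prop:quasi}(a), we get $X_1\cong\PSL_2(q)$ with $q$ a Mersenne prime.

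Take such an $x$ of order $(q-1)/2$. By \eqref{eq:large}, all nontrivial powers of $x$ have the same centralizer, and so the same fixed space on $V$. But $\langle\bar x\rangle$ is a complement in a Frobenius group of order $q(q-1)/2$ acting faithfully on $V$, so $V$ has a regular $\langle x\rangle$-summand. Hence $(q-1)/2$ is prime. It is divisible by $3$, so $q=7$.

In $G/Q$, an element of order $3$ in $X_1$ has class size $56k$, and a product of such elements from all the $X_i$ has class size $56^k$. The odd parts must agree, so $k=1$. Now $\langle x\rangle\in\Syl_3(L)$ and $x\in\Real(L)$, so the Frattini argument gives (II).

Finally, let $z\in Z$ be an involution and let $H=\CC_G(z)\ge L$. The element $xz$ is real and its class size is a multiple of $n$, so $\CC_G(x)\le H$. In case (II) this gives $H=G$. In case (I), Lemma \ref{lem:coprime} or \ref{lem:nonquad} applied to $H$ gives an $\ell$-element $1\neq w\in\Real(H)$ with $|\CC_H(w)|_\ell>|\CC_G(x)|_\ell$. Then $wz$ is real with centralizer $\CC_H(w)<H$, so $|(wz)^G|=m$. Thus $|z^G|$ is a proper divisor of $m$, and $z$ is central.

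\medskip
We fix $x$ as in (1), a Sylow $2$-subgroup $E$ of $\CC_G^*(x)$, and $D=\CC_E(x)$. Define $Y$, $U$ and $\gamma$ by
\[
U=Y/M'=[M/M',x]\cong[V,x],\qquad \gamma=|U|/|M'|.
\]
Then $\CC_Y(x)=M'\le\ZZ(G)$ and $|YD:D|=|U|$.

\medskip
(2) \emph{If $y\in M\setminus Z$, then $y^M=yM'$ and $y^Q=y[M,Q]$; in particular $y$ is real. We have $\gamma\ge2$. The orbits of $\CC_G(x)$ on $U\setminus\{1\}$ have size less than $2\gamma$, and those of a subgroup $B\le\CC_G(x)$ of order prime to $o(x)$ have size less than $\gamma$. If $y\in Y\setminus M'$, then $|y^G|=m$.}

Let $K$ be $M$ or $Q$. Commutation induces a bimultiplicative map $V\times K\to\Omega_1(Z)$, so $Z_y=\{[y,g]:g\in K\}$ is a central subgroup of $G$. The elements $a\in M$ with $[a,K]\le Z_y$ form a normal subgroup of $G$ not contained in $Z$, which must be $M$. Hence $y^K=y[M,K]$. As $y^2\in M'$, the element $y$ is inverted in $M$.

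Let $\FF$ be the field $\mathrm{End}_G(V)$. Distinct characters of $M'$ give distinct $G$-invariant bilinear forms on $V$, so $|M'|\le|\FF|$. Since $x$ is real of odd order and $[V,x]\neq0$, we have $\dim_\FF[V,x]\ge2$. Thus $\gamma\ge|U|^{1/2}\ge2$.

For a nontrivial character $\lambda$ of $M'$, the form $\lambda([\ ,\ ])$ is non-degenerate on $V$, and hence on $[V,x]$. Therefore $\sum_{u\in U}\lambda(u^2)=\pm|U|^{1/2}$. By the orthogonality relations, each fiber of the squaring map $U\to M'$ has size less than $\gamma+|U|^{1/2}\le2\gamma$. Each $\CC_G(x)$-orbit lies in one fiber. For $1\ne u\in U$, coprimality gives $|u^{B\langle x\rangle}|=|u^B|\,|u^{\langle x\rangle}|\ge3|u^B|$, so $|u^B|<\gamma$.

Taking $B=D$, we get $|y^{YD}|<|M'|\gamma=|YD:D|$ for $y\in Y\setminus M'$. So $|\CC_G(y)|_2>|D|$, and $|y^G|=m$.

\medskip
(3) \emph{Case \emph{(I)} does not occur.}

Suppose that it does. Let $W$ be a bottom layer of $\OO_\ell(L)$, regarded as a module, and let $\xi=x-x^{-1}$. Note that $[W,M]=1$.

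Suppose that $g\in G$ inverts a nontrivial element $w\in W$ and fixes a coset $yM'$ with $y\in Y\setminus M'$. By (2), the coset $gM$ contains an element inverting $y$ and an element centralizing $y$. So $yw$ is real and $\CC_G(yw)<\CC_G(y)$. Hence $|(yw)^G|=n$, that is,
\begin{equation}\label{eq:yw}
|\CC_G(yw)|=|\CC_G(x)|.
\end{equation}
Every $2$-subgroup of $\CC_G^*(x)$ fixes such a coset $yM'$. If we take one fixed by $E$, and $w$ is inverted by an element of $E$, then \eqref{eq:yw} gives $|U|\le|(yw)^{YD}|\le|M'|\,|w^D|$. Thus $|w^D|\ge\gamma$. By Lemma \ref{lem:basic}(4), it follows that $|a^D|\ge\gamma$ for all $a\in W\setminus\CC_W(E)$. In particular $\CC_W(D)=\CC_W(E)$. This subgroup is normalized by $x$, and therefore centralized by $x$. So
\begin{equation}\label{eq:orbits}
|a^D|\ge\gamma\qquad\text{for all }a\in W\setminus\CC_W(x).
\end{equation}

\smallskip
(a) Assume that $x$ is a non-quadratic $\ell$-element. Let $j\ge2$ be maximal with $W\xi^j\ne0$, and put $s=|W\xi^j|$. Each factor $W\xi^i/W\xi^{i+1}$ with $1\le i\le j$ maps onto $W\xi^j$, so $|W\xi|\ge s^j$. Since $\xi$ kills $\CC_W(D)$, we have $W\xi^j\subseteq[W,D]$, the complement of $\CC_W(D)$ in the $D$-module $W$. Hence an element of $D$ inverts some nonzero $w=a\xi^j$.

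By \eqref{eq:skew}, the space $[w,W]=[a,W\xi^j]$ has order at most $s$, and at most $s/3$ if $j=2$. Also $|w^{\CC_G(x)}|<s$. Put $H=\CC_G(x)YW$. Then $|w^H|<|W\xi|/3$. Choose $y\in Y\setminus M'$ with $yM'$ fixed by $E$. By (2) we have $|y^H|<2|U|$, and so
\[
|(yw)^H|<|U|\,|W\xi|=|H:\CC_G(x)|.
\]
This contradicts \eqref{eq:yw}.

\smallskip
(b) Assume that $x$ is an $\ell'$-element. We claim that $D$ centralizes $W'$. Otherwise some $d\in D$ inverts an element $1\ne z\in W'$. If $t\in L$ inverts $x$, then $td$ inverts $xz$. But $|(xz)^G|$ is a proper multiple of $n$, which is impossible.

Let $P\in\Syl_\ell(\CC_G(x))$, and now let $t$ be a $2$-element inverting $x$ and normalizing $P$. By the $A\times B$ lemma, $\CC_W(P)\xi\ne0$. So a power of $t$ inverts some nonzero $w\in W\xi\cap\CC_W(P)$.

We use a Cayley transform to show that $\CC_W(w)$ is large. For $d\in D$, the maps $\xi$, $1+xd$ and $1-xd$ are invertible on $W\xi$, because $x$ has no nonzero fixed vector there. Define $u_d,a_d\in W\xi$ by
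\[
w=u_d(1+xd),\qquad a_d=u_d(1-xd)\xi=(2u_d-w)\xi\ne0 .
\]
The bilinear map $(a,b)\mapsto[a,b\xi]$ is symmetric by \eqref{eq:skew}, and it is invariant under $xd$. Hence $[w,a_d]=0$. The fiber of the map $d\mapsto u_d$ over a value $u$ is a coset of $\CC_D(ux)$, so by \eqref{eq:orbits} this map takes at least $\gamma$ values. Thus $w$ commutes with more than $\gamma$ elements of $W\xi$. It also commutes with $\CC_W(x)\le P$, and $W=W\xi\oplus\CC_W(x)$. Therefore $|\CC_W(w):\CC_W(x)|>\gamma$.

Choose $y\in Y\setminus M'$ with $yM'$ fixed by $t$. By coprimality and (2), $|y^P|=|(yM')^P|<\gamma$. The $\ell$-group $\CC_W(w)\CC_P(y)$ centralizes $yw$, and its order is
\[
|\CC_W(w):\CC_W(x)|\cdot|P|/|y^P|>|P|.
\]
This again contradicts \eqref{eq:yw}.

\medskip
So (II) holds, and we identify $T$ with $L/Q=\SL_3(2)$. The nontrivial irreducible $\FF_2T$-modules are the natural module, its dual, and the projective module $\mathfrak{sl}_3(\FF_2)$ of dimension $8$. An element of order $3$ has a nonzero fixed vector on each. The two modules of dimension $3$ carry no nonzero invariant bilinear form.

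\medskip
(4) \emph{No real class size of $G$ is divisible by $3$. Hence every element of $L\cap\Real(G)$ is centralized by an element of order $3$ in $L$.}

We have $n=|x^L|=56\,|Q:\CC_Q(x)|$, so it remains to show that $3\nmid m$.

Suppose first that $Z=[M,Q]$. Let $t$ be a $2$-element inverting $x$, and choose $y\in\CC_M(x)\setminus Z$ with $y^t\in yZ$. By (2), the elements $y$, $y^{-1}$ and $y^t$ are conjugate in $Q$, and therefore in $\CC_Q(x)$. So the coset $t\CC_Q(x)$ contains an element inverting $y$ and an element centralizing $y$. Thus $xy$ is real, and $|y^G|$ is a proper divisor of $|(xy)^G|=n$. It follows that $m\mid n$.

Now suppose that $Z\ne[M,Q]$, and consider the $T$-module $\tilde M=M/[M,Q]$. It has no nontrivial irreducible $T$-submodule. Indeed, the sum of such submodules would be all of $\tilde M$ by the minimality of $M$, whereas $\tilde M$ has nonzero fixed vectors. In particular the projective module of dimension $8$ does not occur in $V$.

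Let $g\in\CC_G(L/Q)$ have odd order. It centralizes $\Omega_1(Z)$, and hence $Z$. So $[\tilde M,g]$ is a $T$-submodule of $\tilde M$ which embeds in $V$, and it must be zero. Thus $\CC_G(L/Q)$ acts on the irreducible $G$-module $V$ as a $2$-group, and hence trivially. So $|G:\CC_G(V)|$ divides $|\Aut(T)|=336$.

Choose $y\in Y\setminus M'$ such that $yZ$ lies in a $3$-dimensional $T$-submodule of $V$. Then $yZ$ is fixed by an element of order $3$ in $T$, and so by a Sylow $3$-subgroup of $G$. This subgroup centralizes $Z$, and hence $y$. By (2), $m=|y^G|$ is prime to $3$.

\medskip
(5) \emph{We have $\dim V=3$, the group $M$ is elementary abelian, $Z\le\ZZ(G)$, and $M\setminus Z$ is a single $L$-class. In particular $m=7|Z|$.}

By (2) and (4), each vector of $V$ is fixed by an element of order $3$. The matrices commuting with such an element form an algebra $\FF_2\times\FF_4$, so they satisfy $c^4=c$. A nonzero nilpotent matrix therefore rules out $\mathfrak{sl}_3(\FF_2)$. A sum of two modules of dimension $3$ also contains a vector whose stabilizer is a $2$-group: take two independent vectors, or an incident point and line. Hence $\dim V=3$. As $V$ has no nonzero invariant form, $M'=1$. So $M$ is elementary abelian, and $Z\le\ZZ(G)$ by (1).

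For $v\in M\setminus Z$, the subgroup $Z_1=\{[v,g]:g\in\CC_L(vZ)\}$ of $Z$ does not depend on $v$. Modulo $Z_1$, the class $v^L$ has exactly one element in each nontrivial coset of $Z$. The product of its three elements over a line of $V$ is some $z\in Z/Z_1$, which is the same for all lines. So the elements of $v^Lz$, together with the identity, form an $L$-invariant complement to $Z/Z_1$ in $M/Z_1$. Since $M=[M,L]$, we get $Z_1=Z$. Thus $v^L=M\setminus Z$, and $m=7|Z|$ by (2).

\medskip
(6) \emph{The group $L$ does not centralize $Q/M$.}

We begin with an observation. Suppose that $c\in Q$ and that $L$ fixes the coset $cM$. Then $L$ permutes the eight cosets of $Z$ in $cM$, and an element of order $7$ fixes just one of them. So $|L:\CC_L(cZ)|\in\{1,7,8\}$. Moreover $\OO^2(\CC_L(cZ))$ centralizes $c$. In particular, $c$ is centralized by an element of order $3$.

Now suppose that $L$ centralizes $Q/M$. Let $a\in L$ map to an involution of $T$, and take $c=a^2$. The image of $\CC_L(cZ)$ in $T$ has even order and index $1$, $7$ or $8$, so it is $T$ or $\Sym_4$. Hence there is $h\in\OO^2(\CC_L(cZ))$ such that $[a,h]$ maps to an involution. This commutator is real by Lemma \ref{lem:basic}(2), contrary to (4).

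\medskip
Since $G$ stabilizes the $T$-module $V$, it induces only inner automorphisms on $T$. An element of order $3$ in $T$ is self-centralizing, so $D$ centralizes $L/Q$. Thus $QD$ is a normal $2$-subgroup of $LD$. Let $N/M$ be a bottom layer of $Q/M$ in the group $LD/M$, and put
\[
N_0/M=\CC_{N/M}(L),\qquad V_1=N/N_0.
\]
Then $N=[N,L]$, the group $QD$ centralizes $V_1$, and $V_1$ is a nontrivial irreducible $T$-module.

\medskip
(7) \emph{We have $\dim V_1=3$. The group $N/Z$ is abelian, and squaring induces a map $\sigma\colon V_1\to V$ which is either zero or a $T$-isomorphism.}

Suppose that $V_1=\mathfrak{sl}_3(\FF_2)$, and let $u\in N$ map to a nilpotent matrix $a$ of rank one. By the observation in (6), some $h\in L$ of order $3$ centralizes $u^2\in N_0$. So $[u,h]$ is real. It maps to $c=a+b$, where $b=a^h\ne a$, and (4) gives $c^4=c$. Since $a^2=b^2=0$ and both matrices have rank one, we have $c^2=ab+ba$ and $c^3=\mathrm{tr}(ab)\,c$. As $c\neq0$, this forces $\mathrm{tr}(ab)=1$ and $c^2=c$. But $ac^2a=0$, whereas $aca=aba=a$. So $\dim V_1=3$.

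As in (5), the group $N/M$ is now elementary abelian, and $L$ is transitive on its elements outside $N_0/M$. Since $[M,Q]\le Z$, the map $\sigma\colon uM\mapsto u^2Z$ from $N/M$ to $V$ is well defined. It is $L$-equivariant, so it vanishes on $N_0/M$.

Let $u\in N\setminus N_0$ and $P_u=\CC_L(uN_0)$. Then $\OO^2(P_u)$ fixes $uM$, and hence $\sigma(uM)$. The groups $P_u$ and $\OO^2(P_u)$ act on $V$ as $\Sym_4$ and $\Alt_4$, and have the same fixed vectors. As $P_u$ is transitive on the cosets of $M$ in $uN_0$, the map $\sigma$ factors through $V_1$. If $\sigma\ne0$, then $P_u$ fixes a unique nonzero vector of $V$, so $V_1\cong V$ and $\sigma$ is the isomorphism. In either case squaring is a homomorphism of $N/Z$, which is therefore abelian.

\medskip
(8) \emph{Either $N'=1$, or else $|N'|=2$, $V_1\not\cong V$ and $[y,M]=N'$ for all $y\in N\setminus N_0$. Every element of $\Real(G)\cap[N,x]$ outside $N_0$ has class size $m$.}

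Each nontrivial character $\lambda$ of $N'\le Z$ gives a nontrivial $L$-invariant form $\lambda([\ ,\ ])$ on $N$. For $c\in N_0$, the character $\lambda([c,\ ])$ of $M=[M,L]$ is $L$-invariant, and hence trivial. So the form induces an invariant pairing of $V_1$ with $V$. If this pairing were trivial, the form would descend to $N/M$, and by the same argument to $V_1$, which is impossible. There is at most one nontrivial invariant pairing. It is non-degenerate, and it exists only if $V_1$ is dual to $V$. This proves the first assertion.

Put $Y_1=[N,x]$. Then $\CC_{Y_1}(x)\le N'$ and $|Y_1D:D|=|Y_1:\CC_{Y_1}(x)|=16$. It follows that $|Y_1\cap N_0|=|Y_1|/4\le8$. If $y\in Y_1\setminus N_0$, then $y^{Y_1D}\subseteq y(Y_1\cap N_0)$, because $QD$ centralizes $V_1$. So $|\CC_G(y)|_2>|D|$, and $|y^G|=m$ if $y$ is real.

\medskip
(9) \emph{We have $\sigma=0$, and every element of $N\setminus N_0$ is real.}

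Suppose that $\sigma\ne0$. Then $N$ is abelian by (8). The group $Y_1$ has order $16$ and exponent $4$, and $x$ acts on it without nontrivial fixed points. So $Y_1\cong\mathbb Z[\omega]/(4)$, with $x$ acting as the cube root of unity $\omega$. An element $t\in L$ inverting $x$ acts as $a\mapsto\mu\bar a$ for some unit $\mu$, so $t^2$ acts as $\mu\bar\mu=\pm1$. If the sign is negative, then all elements of $Y_1$ are real. If it is positive, then $t$ inverts $[a,t]$ for all $a\in Y_1$, and some of these elements lie outside $N_0$.

In both cases there is a real element $y\in Y_1\setminus N_0$. Then $y^2\in M\setminus Z$ and $\CC_G(y)<\CC_G(y^2)$. So $|y^G|>m$, contrary to (8).

Thus $\sigma=0$. Squaring is now an $L$-equivariant homomorphism from $N/N'$ to $Z/N'$, and it is trivial because $N=[N,L]$. So $y^2\in N'$ for all $y\in N$, and (8) shows that each $y\in N\setminus N_0$ is real.

\medskip
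\textbf{The final contradiction.} Fix $y\in Y_1\setminus N_0$. Let $P=\CC_L(yN_0)$, which is a $\{2,3\}$-subgroup of index $7$ in $L$. Let $\Delta$ be the $P$-orbit of $yZ$, and let $Z_0$ be the subgroup $\{[y,g]:g\in\CC_L(yZ)\}$ of $Z$. By (5), (8) and (9),
\[
7\,|\Delta|\,|Z_0|=|y^L|\le m=7|Z|.
\]
By (4), $|\Delta|$ is a power of $2$, so every Sylow $2$-subgroup of $P$ is transitive on $\Delta$.

Let $\Delta_0$ consist of the members of $\Delta$ contained in $yM$. It is an orbit of $P_0=\CC_L(yM)$ on the eight cosets of $Z$ in $yM$. By (4) and (9), each of these cosets is fixed by an element of order $3$. So each $P_0$-orbit has $2$-power size, and contains one of the two cosets fixed by a given Sylow $3$-subgroup of $P_0$. Hence $|\Delta_0|\in\{4,8\}$.

Let $S\in\Syl_2(P)$ and $S_0=\CC_S(yZ)$, so that $|S:S_0|=|\Delta|\le|Z:Z_0|$. As $|\Delta_0|$ is even, $S_0$ fixes a second point $yvZ\in\Delta_0$, where $v\in M\setminus Z$. The cosets $yZ$ and $yvZ$ are conjugate, so $S_0$ centralizes both $y$ and $yv$ modulo $Z_0$. Thus $S_0\le K:=\CC_L(vZ_0)$.

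By (5), $K$ is a normal subgroup of $P_v=\CC_L(vZ)$ with quotient $Z/Z_0$. Therefore $|K|_2=|S|/|Z:Z_0|\le|S_0|$, and $S_0\in\Syl_2(K)$. In particular $B=\OO_2(K)$ lies in $S_0$ and fixes $yZ$. Since $B$ contains $[\OO_2(P_v),\OO^2(P_v)]$, it maps onto the normal four-subgroup of $P_v/Q\cong\Sym_4$. Hence $|\CC_V(B)|=2$.

The space $\CC_{V_1}(B)$ has one or three nonzero vectors. They are permuted transitively by $P_v$, and $yN_0$ is one of them. So $P\cap P_v$ contains a Sylow $2$-subgroup of $L$. This subgroup normalizes $B$ and is transitive on $\Delta$, so $B$ fixes every point of $\Delta$. Then $|\CC_V(B)|\ge|\Delta_0|\ge4$, a contradiction.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We first remove the normal subgroups of odd order.

\begin{theorem}\label{th:semisimple}
If $G$ has at most three real class sizes, then $L$ is a product of components of $G$.
\end{theorem}

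\begin{proof}
Suppose not. By minimality $L$ has no components, so its Fitting subgroup contains its own centralizer in $L$. By Theorem \ref{th:two}, $\OO_2(L)\le\ZZ(L)$. Hence each $2$-element $y\in L\setminus\ZZ(L)$ acts nontrivially on $\OO_\ell(L)$ for some odd prime $\ell$. If $y$ is real, then Lemma \ref{lem:coprime} shows that $G$ has a second non-central real class size, which is not a multiple of $|y^G|$.

\medskip
(1) \emph{One non-central real class size properly divides the other.}

By Frobenius' normal complement theorem, $L$ contains an element $g$ of odd order and a $2$-subgroup $B$ as in Lemma \ref{lem:minimal}. Choose an odd prime $\ell$ such that $B$ acts nontrivially on $F=\OO_\ell(L)$.

Suppose that $B/\CC_B(F)$ is not elementary abelian. The square of an element of $B$ depends only on its coset modulo $\Phi(B)$. So some real element $y=[b,g]$ of order $4$ satisfies $y^2\notin\CC_B(F)$. Then $\CC_G(y)<\CC_G(y^2)<G$, as required.

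Otherwise there are $1\ne w\in F$ and a subgroup $B_0$ of index $2$ in $B$ such that $B_0$ centralizes $w$ and $B\setminus B_0$ inverts $w$. Since $B$ is not the union of two proper subgroups, we can choose $b\in B$ with $b,b^g\notin B_0$. Then $y=[b,g]$ lies in $B_0$, and $b$ inverts $yw$. As $\CC_B(F)\le\Phi(B)$, the element $y$ acts nontrivially on $F$, and hence on $\CC_F(w)$ by the $A\times B$ lemma. Thus $\CC_G(yw)<\CC_G(w)<G$, which proves (1).

It follows that
\begin{equation}\label{eq:max}
|x^G|\text{ divides }|y^G|\quad\text{for all $x\in\Real(G)$ and all real $2$-elements $y\in L\setminus\ZZ(L)$.}
\end{equation}

\medskip
(2) Let $\overline G=G/\OO_{2'}(L)$. Suppose that $\OO_2(\overline L)$ is not central in $\overline L$. Then Lemma \ref{lem:coprime}, with $\ell=2$ and a real element $x\in L\setminus R$ of odd order, contradicts \eqref{eq:max}.

So the Fitting subgroup of $\overline L$ is central, and $\overline L$ is the product of $k$ conjugate components. Let $X$ be one of them, and let $A$ be the group of automorphisms of $X$ induced by its normalizer in $\overline G$. Choose $\bar x,\bar y\in X$ by Proposition \ref{prop:quasi}(b), and lift them by Lemma \ref{lem:basic}(3) to real elements $x,y\in L$ with $y$ a $2$-element. Then
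\[
|y^G|_2=k_2\,|\bar y^A|_2<k_2\,|\bar x^A|_2\le|x^G|_2,
\]
again contrary to \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $q\ge7$ with $q\equiv3\pmod4$. The non-central real elements of $\SL_2(q)$ are its non-central semisimple elements, and their classes are determined by their traces. The class size is $q(q+1)$ if the order of the element divides $q-1$, and $q(q-1)$ if it divides $q+1$. An element $a$ is conjugate to $-a^{-1}$ exactly when it has trace $0$, that is, order $4$.

Suppose that $G$ is non-solvable with at most three real class sizes. By Theorem \ref{th:semisimple}, $L$ is the product of $k$ conjugate components. Let $X$ be one of them, and let $A$ be the group of automorphisms of $X$ induced by its normalizer in $G$. For $a\in X\setminus\ZZ(X)$ we have $|a^G|=k|a^A|$. By Proposition \ref{prop:quasi}(c), $X\cong\SL_2(q)$ with $q\equiv3\pmod4$.

The elements of order $4$ in $X$ form one $A$-class, of size $q(q-1)$, and an element of order $q-1$ has $A$-class size divisible by $4$. The index of $\PGL_2(q)$ in $\Aut(X)$ is odd, and no nontrivial field automorphism fixes the class of an element of order $q+1$. So if $A\not\le\PGL_2(q)$, such an element has $A$-class size $jq(q-1)$ with $j>1$ odd, which is a third value. Hence $A\le\PGL_2(q)$, and the real class sizes of $G$ are $1$, $kq(q-1)$ and $kq(q+1)$.

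A product of elements of order $(q-1)/2$, one from each component, is real and has class size at least $(q(q+1))^k$. Thus $k=1$ and $L=X$. If $A=\PGL_2(q)$, then the nontrivial unipotent elements of $L$ form a real class of $G$ of size $q^2-1$, which is impossible. Therefore $G=LC$, where $C=\CC_G(L)$.

Let $b\in\Real(C)$, and let $a\in L$ have order $(q-1)/2$. Then $ab$ is real with class size $q(q+1)|b^C|$, so $b\in\ZZ(C)$. By the theorem of Chillag and Mann quoted in the introduction, $C=P\times O$, where $P$ is a $2$-group and $|O|$ is odd. So $G=LP\times O$ and $L\cap P=\ZZ(L)$, and the real elements of $P$ are central.

Now let $b\in P$ have real image $\bar b$ in $\overline P=P/\ZZ(L)$, and let $a\in L$ have order $4$. Then $ab$ is real with class size $q(q-1)|\bar b^{\overline P}|$. Since $q-1$ does not divide $q+1$, the element $\bar b$ is central. This proves (1)--(3).

Conversely, let $G$ satisfy (1)--(3), and write $\ZZ(L)=\langle z\rangle$. A real element of $G$ has the form $ab$ with $a\in L$ and $b\in P$. The pair $(a,b)$ is conjugate in $L\times P$ to $(a^{-1},b^{-1})$ or to $(a^{-1}z,b^{-1}z)$. In the first case $a\in\Real(L)$ and $b$ is central. In the second case $a$ has order $4$, so it is real and conjugate to $az$, while $b^P\subseteq\{b,bz\}$ by (3). In both cases $(ab)^G=a^Lb$. Hence $G$ has the same real class sizes as $L$.
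\end{proof}

\end{document}
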